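# Periodic points in bunches: a short proof for all polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki proved that a quadratic polynomial has few periodic orbits that travel close together. He deduced that its geometric pressure can be computed from periodic points. We give a short elementary proof, valid for every polynomial and for bunches of a fixed size. If there were too many periodic points in a bunch, some iterate would be so close to the identity that a small perturbation could create more attracting cycles than there are critical points. We also recover Przytycki's precise counts of cycles, in every degree.

## 1. Introduction

Let $f$ be a complex polynomial of degree $d\ge2$ with Julia set $J$. For $t\ge0$ put

$$P_{\rm var}(t)=\sup_\mu\Big(h_\mu(f)-t\int\log|f'|\,d\mu\Big),$$

$$P_{\rm tree}(z,t)=\limsup_{n\to\infty}\frac1n\log\sum_{f^n(x)=z}|(f^n)'(x)|^{-t},$$

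$$P_{\rm per}(t)=\limsup_{n\to\infty}\frac1n\log\sum_{f^n(x)=x,\ x\in J}|(f^n)'(x)|^{-t},$$

where $\mu$ runs over the invariant probability measures on $J$.

An **$(n,r)$-bunch** is a set $\mathcal P\subset\mathbb C$ of fixed points of $f^n$ such that $\operatorname{diam}f^j(\mathcal P)\le r$ for all $j\ge0$. We use the Euclidean metric, which is comparable to the spherical one on bounded sets. **Hypothesis H** says that for every $\delta>0$ and all large $n$, every $(n,e^{-\delta n})$-bunch of points of $J$ of minimal period $n$ has at most $e^{\delta n}$ elements.

### Known results

Przytycki, Rivera-Letelier and Smirnov proved the following conditional statement, in fact for rational maps. See [PRS], in particular Theorem C there.

> **Reduction.** If $f$ satisfies Hypothesis H and $t\ge0$, then $P_{\rm per}(t)=P_{\rm var}(t)=P_{\rm tree}(z,t)$ for all $z$ outside a set of Hausdorff dimension zero.

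The problem is to verify the hypothesis. Binder, Makarov and Smirnov [BMS] proved a stronger property, for bunches of a fixed size, when $f$ is a polynomial all of whose cycles in $J$ are repelling. They asked whether that assumption can be removed.

Przytycki [P] proved Hypothesis H, and hence the equality of pressures, for all quadratic polynomials. He states it with the bound $2n$, and notes that his proof extends to $z^d+c$. He first shows that at most one cycle of period $n$ lies exponentially close to a Cremer fixed point. For a Cremer cycle of period $p$ his bound is $p$, which Petersen improved to one by renormalization [P, §6]. The proof rests on a detailed topological study of external rays. I know of no other proof.

### New results

**Theorem 1.** *Let $f$ be any polynomial of degree $d\ge2$. For every $\varepsilon>0$ there is $r>0$ such that, for all large $n$, every $(n,r)$-bunch has at most $e^{\varepsilon n}$ points. In particular $f$ satisfies Hypothesis H, and for every $t\geq 0$*
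$$P_{\rm per}(t)=P_{\rm var}(t)=P_{\rm tree}(z,t)$$
*for all $z$ outside a set of Hausdorff dimension zero.*

This contains the main theorem of [P] and answers the question of [BMS] for all polynomials. The entire proof is in Section 2. It uses no external rays, distortion estimates or recurrence estimates for critical points, and it needs no separate treatment of Cremer points.

Sections 3 and 4 are not needed for Theorem 1. They recover the precise counts of [P].

**Theorem 2.** *Let $z_0\in\mathbb C$ have minimal period $p$, and let $\delta>0$. For all large $n$, at most $d-1$ cycles of minimal period $np$ lie in the $e^{-\delta n}$-neighbourhood of the cycle of $z_0$. If $z_0$ is indifferent, at most $d-1$ such cycles even meet the disc $|z-z_0|\le e^{-\delta n}$.*

As in [P], one may replace "all large $n$" by "all $n>1$" by using the radius $r_0e^{-\delta n}$. Indeed, a small $r_0$ excludes the finitely many cycles of the remaining periods.

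**Theorem 3.** *For every $\delta>0$ and all large $n$, every $(n,e^{-\delta n})$-bunch of points of minimal period $n$ has at most $(d-1)n$ elements.*

### Tools and credits

The Reduction is used only to pass from Hypothesis H to pressures, exactly as in [P]. Otherwise we use textbook complex analysis and Fatou's theorem that $f$ has only finitely many non-repelling periodic points [M, §13].

Making cycles attracting by a small perturbation of high degree is Douady's idea [D]. Our main step, Proposition 5, is a quantitative version for repelling cycles that needs no separation between their points. Quantitative interpolation along orbits appears in a different setting in Kaloshin and Hunt [KH]. Lemma 7 is an elementary holomorphic version of Yomdin's subdivision [Y]. Burguet [B] used Yomdin's method to count periodic points whose Lyapunov exponents are bounded away from zero.

## 2. Proof of Theorem 1

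Write $D(a,r)$ for a closed disc. If $D=D(a,r)$, put $kD=D(a,kr)$. Let $K$ be the filled Julia set. Fix $R>2$ such that $K\subset D(0,R-2)$ and
$$|f(z)|>|z|+1,\qquad |f'(z)|>1\qquad\text{for }|z|\ge R.$$
Put $V=\{|z|<R\}$, and let $L\ge2$ bound $|f'|$ on $D(0,R+1)$. By induction on $m$,
$$w\in K,\quad |z-w|\le L^{-m}\quad\Longrightarrow\quad |f^m(z)-f^m(w)|\le L^m|z-w|\le1.\tag{1}$$

If $\psi$ is holomorphic on $10D$ and has $k$ zeros $z_1,\dots,z_k$ in $D$, then
$$\max_{3D}|\psi|\le 2^{-k}\max_{10D}|\psi|.\tag{2}$$
Indeed, the maximum principle for $\psi(z)/\prod(z-z_i)$ gives the factor $(4/9)^k$.

### 2.1. An iterate cannot be too close to the identity

**Lemma 4** (Fatou, Douady). *Let $g$ be a polynomial, of any degree, with $|g-f|\le1$ on $D(0,R+1)$. Then at most $d-1$ attracting cycles of $g$ are contained in $V$.*

*Proof.* On $\partial V$ we have $|g'-f'|\le1<|f'|$ by Cauchy's estimate. By Rouché's theorem, $g'$ has $d-1$ zeros in $V$. Also $|g|>R$ on $\partial V$, so $g:V\cap g^{-1}(V)\to V$ is proper.

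Given an attracting cycle in $V$, let $\Omega$ be the open set of points whose orbits stay in $V$ and converge to it. Then $g:\Omega\to\Omega$ is proper. If it had no critical point, it would be a covering, hence a local isometry for the hyperbolic metrics of the components of $\Omega$. The multiplier would then have modulus one. So each of the disjoint sets $\Omega$ contains a zero of $g'$. ∎

**Proposition 5.** *There is $C=C(f)$ with the following property. Suppose that $D=D(a,r)$, with $a\in K$ and $0<r\le1$, meets $d$ distinct repelling cycles whose periods divide $n$. Let $S$ be the union of these cycles, and put $\Pi=\prod_{y\in S}\max(r,|y-a|)$. Then*
$$\max_{z\in3D}|f^n(z)-z|\ \ge\ C^{-n}\,\Pi^2\ \ge\ C^{-n}r^{2dn}.$$

*Proof.* The second inequality holds because $\#S\le dn$. Put $F=f^n$ and $\eta=\max_{3D}|F(z)-z|$. Since $\Pi^2\le r(2R)^{2dn}$, the first inequality is clear if $\eta>r/2$. So assume $\eta\le r/2$. Then $|F'-1|\le1/2$ on $2D$, and
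$$h(z)=(z-F(z))\,\frac{1+F'(z)}{F'(z)^2}$$
is holomorphic on $2D$, with $|h|\le10\eta$. At each $y\in S\cap2D$ we have
$$h(y)=0,\qquad 1+h'(y)=F'(y)^{-2}.$$

*Choosing a circle.* Put $P(z)=\prod_{y\in S}(z-y)^2$. For $t\ge0$, the mean of $\log|\rho-t|$ over $\rho\in(r,2r)$ is at least $\log(r/(2e))$. If $t\ge3r$, it is at least $\log(t/3)$. So it is always at least $\log(\max(r,t)/20)$. Summing over the values $t=|y-a|$, we find $\rho\in(r,2r)$ such that
$$|P|\ge20^{-2dn}\,\Pi^2\qquad\text{on }\Gamma=\{|\zeta-a|=\rho\}.$$

*Interpolating.* Hermite's formula
$$Q(z)=\frac1{2\pi i}\int_\Gamma\frac{P(\zeta)-P(z)}{\zeta-z}\,\frac{h(\zeta)}{P(\zeta)}\,d\zeta$$
defines a polynomial. By Cauchy's formula, $Q=h-PI$ inside $\Gamma$ and $Q=-PI$ outside $\Gamma$, where
$$I(z)=\frac1{2\pi i}\int_\Gamma\frac{h(\zeta)\,d\zeta}{P(\zeta)(\zeta-z)}.$$
The polynomial $P$ has a double zero at each $y\in S$. Hence $Q(y)=0$, and $1+Q'(y)$ equals $F'(y)^{-2}$ if $y$ is inside $\Gamma$ and $1$ if $y$ is outside.

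*Perturbing.* Let $g=f+f'Q$. On $S$ we have $g=f$ and $g'=f'\cdot(1+Q')$. Since $F'$ is constant along each cycle,
$$(g^n)'(y)=F'(y)^{1-2k}\qquad(y\in S),$$
where $k\ge1$ counts the times $0\le j<n$ at which $f^j(y)$ is inside $\Gamma$. Thus all $d$ cycles are attracting for $g$. Lemma 4 and the formula $Q=-PI$ now give
$$1<\max_{|z|=R+1}|f'Q|\le L\,(2R)^{2dn}\,\frac{20\,\eta}{20^{-2dn}\,\Pi^2}.$$
Here we used $\rho\le2$ and $|\zeta-z|\ge1$. So $C=20L(40R)^{2d}$ works. ∎

Call a disc $D$ **$n$-tame** if its centre is in $K$, its radius is at most $1$, and $|f^n|\le R$ on $10D$. By the choice of $R$, such a disc is also $j$-tame for $0\le j\le n$.

**Corollary 6.** *An $n$-tame disc contains $O(n^2)$ repelling fixed points of $f^n$, with a constant depending only on $f$.*

*Proof.* By (1), we may enlarge the disc so that its radius is $r\ge L^{-n}/10$, keeping it $n$-tame. Suppose it contains $N\ge dn$ such points. They lie on at least $d$ cycles. Proposition 5 and (2), applied to $f^n(z)-z$, give
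$$C^{-n}(L^{-n}/10)^{2dn}\le 2^{-N}\cdot2R.$$
Hence $N=O(n^2)$. ∎

### 2.2. Covering a bunch by tame discs

**Lemma 7.** *There is $A=A(f)\geq 1$, and for each $m\ge1$ there is $r_m>0$, with the following property. If $D$ is $j$-tame, $E\subset D\cap K$ and $\operatorname{diam}f^j(E)\le r_m$, then $E$ is covered by at most $Am$ discs that are $(j+m)$-tame.*

*Proof.* Put
$$\tau=L^{-m},\qquad\kappa=\frac{\tau}{20R},\qquad k=\Big\lceil\log_2\frac{6R}{\tau}\Big\rceil=O(m),\qquad r_m=\frac{\tau}{2k}\Big(\frac{\kappa}{11}\Big)^{k}.$$
Pick $w\in f^j(E)$ and let $\psi=f^j-w$. By (1), it suffices to cover $E$ by $O(m)$ discs $D'$, centred in $E$ and smaller than $D$, such that $|\psi|\le\tau$ on $10D'$.

Rescale the variable so that $D$ is the unit disc. Then $|\psi|\le2R$ on $10D$, $|\psi'|\le R$ on $2D$, and $|\psi|\le r_m$ on $E$. Take a maximal $\kappa$-separated subset of $E$.

If it has fewer than $k$ points, use the discs $D'$ of radius $\kappa$ about them. On $10D'$ we have $|\psi|\le r_m+10\kappa R\le\tau$.

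Otherwise, let $\ell$ be the Lagrange polynomial of degree less than $k$ that agrees with $\psi$ at $k$ of these points. On $10D$ we have $|\ell|\le kr_m(11/\kappa)^{k}=\tau/2$. Applying (2) to $\psi-\ell$ gives
$$|\psi|\le2^{-k}\cdot3R+\tau/2\le\tau\qquad\text{on }3D.$$
So every disc of radius $1/10$ centred in $E$ is suitable, and a bounded number of these cover $E$. ∎

*Proof of Theorem 1.* Choose $m$ with $Am\le e^{\varepsilon m/2}$, and put $r=\min(r_m,1/10)$. An $(n,r)$-bunch $\mathcal P$ lies in a $0$-tame disc of radius $1/10$. Apply Lemma 7 successively at the times $j=0,m,2m,\dots$ less than $n$, each time to the part of $\mathcal P$ in each current disc. This covers $\mathcal P$ by at most $(Am)^{\lceil n/m\rceil}$ discs that are $n$-tame.

Only finitely many periodic points are non-repelling. So Corollary 6 gives
$$\#\mathcal P=O(n^2e^{\varepsilon n/2}),$$
which is at most $e^{\varepsilon n}$ for large $n$. Taking $\varepsilon=\delta$ gives Hypothesis H, because $e^{-\delta n}\le r$ for large $n$. The Reduction then gives the equality of pressures. ∎

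## 3. Proof of Theorem 2

A cycle in a sufficiently small neighbourhood of the cycle of $z_0$ follows that cycle step by step. If $z_0$ is attracting or repelling, then near $z_0$ the map $f^p$ strictly decreases or strictly increases the distance to $z_0$. So there is no other cycle in such a neighbourhood.

It remains to prove the last assertion of the theorem. Assume that $z_0=0$ and that its multiplier $\lambda$ has modulus one. Put $r=e^{-\delta n}$. Suppose that, for infinitely many $n$, there are $d$ cycles of minimal period $np$ meeting $D(0,r)$. For large $n$ they are repelling. All asymptotics below are along these $n$.

We shall find an annulus on which $f^{np}(z)-z$ behaves like a monomial. A one-parameter perturbation will then produce $d$ attracting cycles through that annulus.

**Step 1: the perturbation.** Fix a polynomial $q$ that vanishes on the cycle of $0$, with $q'(0)=f'(0)$ and $q'=0$ at the other points of that cycle. Let $f_s=f+sq$. Then $f_s^p(z)=(1+s)\lambda z\,e^{O(z)}$ near $(s,z)=(0,0)$.

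Let $c>0$ be a small constant, and let $|s|,|z|\le c/n$. Induction gives $|f_s^{kp}(z)|\le2|z|$ for $0\le k\le n$. Define $u_s$ by $f_s^{np}(z)=z(1+u_s(z))$. Then
$$1+u_s(z)=(1+s)^n\lambda^ne^{G(s,z)},\qquad G=O(n|z|),$$
with $G$ holomorphic.

The polynomial $u=u_0$ has at least $dn$ zeros in $D(0,2r)$, namely $n$ from each cycle. Comparing with its value at one of them gives
$$u(z)=O\big(n(|z|+r)\big)\qquad(|z|\le c/n).\tag{3}$$
For $|s|,|z|\le n^{-2}$, Cauchy's estimate gives $\partial_sG=O(1)$. Therefore
$$u_s-u=(1+u)\big(e^{ns+O(s)}-1\big)=ns\,(1+O(1/n)).$$
By Cauchy's estimate in $z$, for $0<s\le n^{-2}$ and $|z|\le n^{-3}$ we can thus write
$$u_s=u+ns\,v_s,\qquad v_s=1+o(1),\qquad zv_s'=o(1).\tag{4}$$

**Step 2: the annulus.** The function $\phi(t)=\log\max_{|z|=e^t}|u(z)|$ is increasing, and it is convex by Hadamard's three circles theorem. Proposition 5 gives $\phi(\log3r)\ge-O(n^2)$, and (3) gives $\phi(-\delta n/4)\le0$.

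By convexity, the slopes of $\phi$ within distance $1$ of $[-3\delta n/4,-\delta n/2]$ lie between $0$ and $O(n)$. So the second differences of $\phi$ at the integers of this interval have sum $O(n)$. At one of these integers $t$, therefore,
$$\phi(t+1)-2\phi(t)+\phi(t-1)=O(1).$$
Let $\nu=\lfloor\phi(t+1)-\phi(t)\rfloor=O(n)$. The functions
$$\zeta\mapsto e^{-\phi(t)}\zeta^{-\nu}u(e^t\zeta)$$
are uniformly bounded on the circles $|\zeta|=e^{\pm1}$, hence between them. Their maximum modulus on $|\zeta|=1$ is $1$. By Montel's theorem, we may pass to a subsequence converging to a function that is not identically zero.

Fix $1/e<a<b<e$ such that the limit has no zeros on $a\le|\zeta|\le b$. On the annulus $\mathcal A=\{ae^t\le|z|\le be^t\}$ we get, with constants independent of $n$,
$$|u(z)|\asymp e^{\phi(t)}|e^{-t}z|^\nu,\qquad \frac{zu'(z)}{u(z)}=\nu+O(1).\tag{5}$$
Let $N\ge dn$ be the number of zeros of $u$ in $D(0,be^t)$, with multiplicity. The argument principle gives $N=\nu+O(1)$. In particular $\nu\to\infty$.

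**Step 3: attracting cycles.** Define $s>0$ by $ns=e^{\phi(t)}(ab)^{\nu/2}$. By (5), $|u|/(ns)$ tends to infinity on the outer circle of $\mathcal A$. It tends to zero on the inner circle, and hence inside it. In particular $s$ is exponentially small, by (3).

By (4) and Rouché's theorem, $u_s$ has $N$ zeros in $D(0,be^t)$, all in $\mathcal A$. At each of them $u=-ns\,v_s$, so (4) and (5) give
$$(f_s^{np})'(z)=1+zu'(z)+ns\,zv_s'(z)=1-ns\nu\,(1+o(1)).$$
Since $0<ns\nu\to0$, this number has modulus less than one. So the zeros are simple, and they are $N\geq dn$ distinct attracting periodic points of $f_s$.

By Step 1, their orbits follow the cycle of $0$. These orbits therefore stay in $V$ and come near $0$ only at times divisible by $p$. So each contains at most $n$ of the $N$ points. Thus $f_s$ has at least $d$ attracting cycles in $V$, contrary to Lemma 4. ∎

## 4. Proof of Theorem 3

Suppose that, for infinitely many $n$, there is such a bunch $\mathcal P$ with $\#\mathcal P>(d-1)n$. It meets at least $d$ cycles, and for large $n$ they are all repelling. We show that they lie exponentially close to one cycle of bounded period, contrary to Theorem 2. Constants below depend only on $f$ and $\delta$.

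**Step 1: thinning near critical points.** This step adapts an idea of [PRS] and [P, §5]. Put $\sigma=e^{-\delta n/2}$. Call a time $j$ *critical* if $f^j(\mathcal P)$ meets $D(c,\sigma)$ for some critical point $c$. In that case $f^j(\mathcal P)\subset D(c,2\sigma)$.

Suppose that $j$ and $j+k$, with $k\geq1$, are critical for the same $c$. Take $y\in f^j(\mathcal P)$. Then $f(D(y,5\sigma))\subset D(f(y),C_1\sigma^2)$. If $C_1L^k\sigma\le1$, then by (1) the map $f^k$ sends $D(y,5\sigma)$ into itself. This is impossible because $y\in J$. So $k$ is at least a constant times $n$, and the number of critical times modulo $n$ is at most a constant $M$.

At each critical time modulo $n$, cut the plane into $8d$ equal sectors with vertex $c$. Keep only those remaining points of $\mathcal P$ whose images lie in the most populated sector. This leaves a set $\mathcal P'$ with at least $bn$ points, where $b=(8d)^{-M}$. Fix $x\in\mathcal P'$ and put
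$$x_j=f^j(x),\qquad\Delta_j=\max_{y\in\mathcal P'}|f^j(y)-x_j|.$$

**Step 2: $f^n$ is very close to the identity.** We claim that, for $1\le T\le e^{\delta n/4}$,
$$f(D(x_j,T\Delta_j))\subset D(x_{j+1},T'\Delta_{j+1}),\qquad T'=\begin{cases}(1+1/n)T&\text{if $j$ is not critical},\\ C_2T^d&\text{if $j$ is critical}.\end{cases}$$
In the first case, factoring $f'$ shows that $f'(z)/f'(x_j)=1+O(e^{-\delta n/4})$ on the disc, which suffices.

In the second case, $f'(z)\sim\alpha(z-c)^k$ near $c$, with $\alpha\neq0$ and $1\le k<d$. So $\arg f'$ varies by less than $\pi/3$ in the chosen sector near $c$. Integrating along a segment in that sector gives
$$\Delta_{j+1}\ge{\rm const}\cdot\Delta_j(|x_j-c|+\Delta_j)^k.$$
On the other hand, $|f'|=O\big(T^k(|x_j-c|+\Delta_j)^k\big)$ on the disc. This proves the claim.

Start at any time $j$ with $T=e^{\varepsilon n}$, where $\varepsilon=\delta/(5d^M)$. During the next $n$ steps, $T$ stays $O(e^{\delta n/5})$, so the claim applies throughout. Put $\rho_j=\max(\Delta_j,L^{-n}e^{-\varepsilon n})$. The claim and (1) show that $|f^n|\le R$ on $D(x_j,e^{\varepsilon n}\rho_j)$.

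The disc $D(x_j,\rho_j)$ contains at least $bn$ fixed points of $f^n$. The maximum principle, used as in (2), gives for every $j$
$$\max_{D(x_j,3\rho_j)}|f^n(z)-z|\le2R\Big(\frac4{e^{\varepsilon n}-1}\Big)^{bn}\le e^{-b\varepsilon n^2/2}.\tag{6}$$

**Step 3: frequent returns.** Put $B=d(1+\varepsilon+\log L)$, and fix
$$0<\gamma<\min\big(\delta,\ b/d,\ b\varepsilon/(4B)\big).$$
We claim that each disc $D(x_j,2e^{-\gamma n})$ contains more than $\gamma n$ points of the cycle of $x$.

Suppose this fails for some $j$. Every cycle through $\mathcal P$ follows that of $x$ within $e^{-\delta n}$, so it has at most $\gamma n$ points in $D(x_j,e^{-\gamma n})$. Hence $f^j(\mathcal P')$ meets at least $b/\gamma>d$ cycles. Apply Proposition 5 to $d$ of them and to the disc $D(x_j,\rho_j)$. Separating the points inside and outside $D(x_j,e^{-\gamma n})$ gives
$$\Pi\ge\rho_j^{\,d\gamma n}\,(e^{-\gamma n})^{dn}\ge e^{-B\gamma n^2}.$$
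So the left side of (6) is at least $C^{-n}e^{-2B\gamma n^2}$. This is a contradiction for large $n$.

**Step 4: conclusion.** By Step 3, each disc $D(x_j,2e^{-\gamma n})$ contains two points $x_i$ and $x_{i+k}$ with $1\le k\le1/\gamma$. By (1),
$$|f^k(x_j)-x_j|=O(e^{-\gamma n}).$$
Let $Z$ be the finite invariant set of periodic points of period at most $1/\gamma$. Factoring the polynomial $f^k(z)-z$ shows that $x_j$ is exponentially close to a point $z_j\in Z$, uniformly in $j$.

For large $n$, continuity forces $z_{j+1}=f(z_j)$ and $z_n=z_0$. So the $z_j$ form one cycle, whose minimal period $p$ divides $n$. All cycles through $\mathcal P$ lie in its $e^{-\gamma'n}$-neighbourhood, for a constant $\gamma'>0$. There are at least $d$ of them. This contradicts Theorem 2, applied to the finitely many cycles in $Z$ with $n/p$ in place of $n$. ∎
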